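# Faithful sonification of entanglement in many-qubit systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tudoce, Płodzień, Lewenstein and Yamada sonify many-qubit dynamics by playing the Husimi function and adding one separately computed entanglement entropy as timbre. We prove that the Husimi function already carries the entanglement spectrum across every cut of a pure symmetric state, in a form that survives noise and sampling. If two symmetric states of $L$ qubits have Husimi functions at total variation distance $\delta$, their marginals on up to $L/2$ qubits are at trace distance at most $\delta(5+2\log_2(1/\delta))$, whatever $L$ is. The logarithm is necessary, and the bound fails for any fixed fraction of qubits above one half. We then construct a sonification with $O(L\log(1/\varepsilon))$ partials whose powers give these marginals to accuracy $\varepsilon$. No continuous encoding of mixed states can use asymptotically fewer.

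## 1 Introduction

Entanglement is the central feature of many-body quantum dynamics and one of the hardest to display. Sonification, the representation of data by sound, offers a channel well suited to processes that unfold in time. To serve as a scientific instrument, it should come with a statement of what the sound determines, and how accurately.

Tudoce et al. [1] sonified entanglement generation in spin-1/2 chains. They map the Husimi function to loudness, its two angles to pitch and stereo position, and the half-chain entropy to timbre. They compute the entropy separately from the state, on the grounds that the Husimi function does not reveal it. Their examples have $L=2$ and $L=8$ qubits. They leave open lossless downsampling, full spatialization, richer entanglement information and mixed states.

A symmetric state is determined in principle by order $L^2$ values of its Husimi function [2,3], and a pure one by order $L$ values [4]. This inversion amplifies errors exponentially in $L$ (Section 4.2). Moments of Husimi functions give access to particular quantities, such as the geometric measure [5] or a combination of subsystem purities [6]. Quantum de Finetti theorems approximate a $k$-qubit marginal from the Husimi function with error $O(k/L)$ [7], which does not vanish at the half cut.

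Three earlier ideas are closest to ours. Müller-Hermes, Nechita and Reeb [8] wrote marginals exactly in terms of the Husimi function, by inverting an identity of Chiribella. Exponential de Finetti theorems [9] expand marginals in states with few flipped spins. In optics, the Husimi function is the rescaled Wigner function after 50% loss [10], which suggests that one half is special. We know of no earlier trace-norm stability bound at the half cut that is uniform in $L$.

In this work we prove such a bound and show that it is sharp (Theorem 1). We turn it into a sonification from which all Schmidt weights across all cuts can be read (Theorem 2), and prove matching lower bounds on its size (Theorem 3). These are statements about the audio signal. We report no simulations or listening tests.

Section 2 collects the tools and Section 3 defines the sonification. Section 4 proves the results, Section 5 discusses extensions and limits, and Section 6 concludes.

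## 2 Preliminaries

The symbol $\|\cdot\|_1$ denotes the trace norm of operators, the $\ell^1$ norm of vectors, and the $L^1$ norm on the sphere with uniform probability measure $dn$. The letters $c,C$, with or without indices, denote positive absolute constants.

### 2.1 Dynamical generation of quantum correlations

The symmetric subspace $\mathcal H_m$ of $m$ qubits has the Dicke basis $|j\rangle$, where $j=0,\dots,m$ counts flipped spins. The collective spin operators satisfy

$$S_+|0\rangle=0,\qquad S_-^j|0\rangle=j!\binom mj^{1/2}|j\rangle .$$

Both models in [1] start from a coherent state and remain in $\mathcal H_L$. They are one-axis twisting, $e^{-itS_z^2}$, and the kicked rotor, with step $e^{-i\alpha S_z^2/L}e^{-i\beta S_y}$.

### 2.2 Entanglement entropy

For an operator $X$ on $\mathcal H_L$, let $X^{(k)}$ be its marginal on $k$ qubits, an operator on $\mathcal H_k$. For a pure state $\rho$, the eigenvalues of $\rho^{(k)}$ are the Schmidt weights across the cut $k|L-k$, and $S_{vN}^{(k)}=-\mathrm{Tr}\,\rho^{(k)}\ln\rho^{(k)}$. Every cut has a side with $k\le L/2$.

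If two states on $\mathcal H_k$ have trace distance $\frac12\|\cdot\|_1$ at most $\gamma\le1/2$, their entropies differ by at most $\gamma\ln k+h(\gamma)$, where $h$ is the binary entropy [11]. Their sorted spectra differ by at most $2\gamma$ in $\ell^1$, by Mirsky's inequality.

### 2.3 Husimi Q function

Let $g_n\in SU(2)$ take the north pole $e$ to $n$, and put $|j,n\rangle=g_n|j\rangle$. For diagonal $A$, write $A(n)=g_nAg_n^\dagger$. The normalized Husimi function of an operator $X$ on $\mathcal H_m$ is

$$q_X(n)=(m+1)\langle0,n|X|0,n\rangle .$$

It is a spherical polynomial of degree at most $m$, and a probability density when $X$ is a state. Schur's lemma gives $(m+1)\int|j,n\rangle\langle j,n|\,dn=\mathbb 1$. A singular value decomposition and the Cauchy–Schwarz inequality then give

$$(m+1)\int|\langle j,n|X|i,n\rangle|\,dn\le\|X\|_1. \tag{1}$$

Let $\Lambda$ be minus the spherical Laplacian, and let $\mathcal LA=\sum_a[S_a,[S_a,A]]$, so that $\Lambda A(n)=(\mathcal LA)(n)$. With $w_j=(j+1)(m-j)$,

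$$\mathcal L|j\rangle\langle j|=(w_j+w_{j-1})|j\rangle\langle j|-w_j|j{+}1\rangle\langle j{+}1|-w_{j-1}|j{-}1\rangle\langle j{-}1|.$$

So if $A$ is diagonal and supported on levels at most $j$, then $\mathcal LA$ is diagonal, supported on levels at most $j+1$, and

$$\|\mathcal LA\|_1\le2(2j+1)m\|A\|_1. \tag{2}$$

Conversely, a function $f$ defines the operator $\mathrm{Op}_mf=\int f(n)|0,n\rangle\langle0,n|\,dn$ on $\mathcal H_m$. Clearly $\|\mathrm{Op}_mf\|_1\le\|f\|_1$ and $(\mathrm{Op}_Lf)^{(k)}=\mathrm{Op}_kf$. The Husimi function of $\mathrm{Op}_mf$ is the Berezin transform $B_mf$. It multiplies harmonics of degree $\ell\le m$ by [12]

$$b_\ell=\frac{m!\,(m+1)!}{(m-\ell)!\,(m+\ell+1)!}.$$

### 2.4 Polynomials on the sphere

We need two estimates of classical type [13]. The first is Jackson's inequality.

**Lemma 1.**

(a) For each $N\ge1$ there is a zonal polynomial $F_N\ge0$, of degree at most $N$ and mean one, such that $\|f-F_N*f\|_p\le c_1N^{-2}\|\Lambda f\|_p$ for smooth $f$ and $p=1,\infty$.

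(b) If $f$ has degree at most $N\le m/2$, then $\|B_m^{-1}f\|_1\le e^{8N^2/m}\|f\|_1$.

*Proof.* (a) Let $M_\theta$ average over the circle at angular distance $\theta$. It is a contraction on $L^p$. Green's formula gives

$$f-M_\theta f=\int_0^\theta\frac{dx}{\sin x}\int_0^x(M_y\Lambda f)\sin y\,dy,$$

so $\|f-M_\theta f\|_p\le-2\ln\cos(\theta/2)\,\|\Lambda f\|_p$. Take $F_N$ proportional to $(\sin(u\theta/2)/\sin(\theta/2))^6$, with $u=\lfloor N/3\rfloor+1$. The integral of this expression against $\sin\theta\,d\theta$ is at least $cu^4$. With the extra factor $-\ln\cos(\theta/2)$, it is at most $C\int_0^\pi\min(u,1/\theta)^6\theta^3d\theta\le C'u^2$. Averaging over $\theta$ proves (a).

(b) For $\ell\le N$, the Chu–Vandermonde identity reads

$$b_\ell^{-1}=\sum_{s=0}^N\frac1{s!}\prod_{i<s}\frac{\ell(\ell+1)-i(i+1)}{m-i}.$$

Hence $B_m^{-1}$ is this polynomial with $\Lambda$ in place of $\ell(\ell+1)$. Bernstein's $L^1$ inequality, applied along rotations about three axes, gives $\|\Lambda f\|_1\le3N^2\|f\|_1$. Each factor therefore has norm at most $4N^2/(m/2)$. Summing proves (b). ∎

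## 3 Methodology

We keep the assignment in [1] of probability to loudness, azimuth to position and polar angle to pitch. We specify the grid and add a readout.

### 3.1 Amplitude Mapping

Fix an integer $P\ge5$. Put $\theta_a=\pi(a-\frac12)/P$ for $1\le a\le P$, and $\phi_b=\pi b/P$ for $1\le b\le2P$. Define the sampling map

$$(Gf)_{ab}=\frac{\pi\sin\theta_a}{4P^2}\,f(\theta_a,\phi_b).$$

A state $\rho$ is played as $2P^2$ partials with powers $I(\rho)=Gq_\rho$.

### 3.2 Spatialization and Pitch Encoding

Channel $b$ feeds a loudspeaker at azimuth $\phi_b$ on a ring. During a frame of duration $T$ it carries

$$y_b(\tau)=\sum_{a=1}^P\sqrt{2I_{ab}}\,\cos(2\pi f_a\tau+\xi_{ab}).$$

Here $f_1>\dots>f_P$ are positive multiples of $1/T$, and the phases $\xi_{ab}$ are arbitrary. The partials in a channel are orthogonal over the frame, so its power at $f_a$ is exactly $I_{ab}$. Pitch is strictly monotone in $\theta$. In [1] it depends on $|\theta-\theta_{\rm init}|$, which merges pairs of latitudes.

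### 3.3 Entanglement Readout

For $0\le s\le k$, define a number and an operator on $\mathcal H_k$ by

$$r_s=\binom ks\Big/\binom Ls,\qquad\Delta_s=r_s\sum_{j=0}^s(-1)^j\binom sj|j\rangle\langle j|,$$

and set both to zero for $s>k$. Given measured powers $v$ and a cutoff $J$, the readout is the linear map

$$D_kv=\sum_{s<J}\int(Rv)(n)\,\Delta_s(n)\,dn, \tag{3}$$

where $R$ is the interpolation map constructed in Lemma 3. The Schmidt weights are estimated by the spectrum of a state nearest to $D_kv$ in trace norm.

## 4 Results

### 4.1 Marginals from the Husimi Function

Summed over $s$, the expansion below is the inversion formula of [8] in another basis. Its advantage is that each term obeys two different bounds, one good for small $s$ and one for large $s$.

**Lemma 2.** Let $0\le k\le L$ and $T_sX=\int q_X(n)\Delta_s(n)\,dn$. Then $X^{(k)}=\sum_{s=0}^kT_sX$, and

$$\|T_sX\|_1\le\min\{2^sr_s\|q_X\|_1,\ \sqrt{r_s}\,\|X\|_1\}. \tag{4}$$

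*Proof.* For $A$ on $\mathcal H_L$ and $B$ on $\mathcal H_k$, define the Haar integral

$$\Phi(A,B)=(L+1)\int_{SU(2)}\mathrm{Tr}(XgAg^\dagger)\,gBg^\dagger\,dg .$$

Write $X=(L+1)\int X|0,n\rangle\langle0,n|\,dn$, and expand $X|0,n\rangle$ in the basis $|s,n\rangle$. The marginal of $|s\rangle\langle0|$ is $\sqrt{r_s}\,|s\rangle\langle0|$. Therefore

$$X^{(k)}=\sum_{s=0}^k\sqrt{r_s}\;\Phi(|0\rangle\langle s|,\,|s\rangle\langle0|). \tag{5}$$

By (1), term $s$ has norm at most $\sqrt{r_s}\|X\|_1$.

Let $\partial=[S_+,\cdot\,]$. Right invariance of Haar measure gives $\Phi(\partial A,B)=-\Phi(A,\partial B)$. On $\mathcal H_L$,

$$\partial^s|0\rangle\langle0|=(-1)^ss!\binom Ls^{1/2}|0\rangle\langle s|.$$

On $\mathcal H_k$,

$$\partial^s|s\rangle\langle0|=\sum_j(-1)^j\binom sjS_+^{s-j}|s\rangle\langle0|S_+^j=s!\binom ks^{1/2}\sum_j(-1)^j\binom sj|j\rangle\langle j|.$$

Moving $\partial^s$ to the second argument shows that term $s$ of (5) equals $\Phi(|0\rangle\langle0|,\Delta_s)=T_sX$. The remaining bound follows from $\|\Delta_s\|_1=2^sr_s$. ∎

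Since $r_s=\binom{L-s}{L-k}/\binom Lk$, Vandermonde's convolution gives the full kernel:

$$\Delta=\sum_s\Delta_s=\sum_{j=0}^k(-1)^ja_j|j\rangle\langle j|,\qquad a_j=\binom{L+1}{k-j}\Big/\binom Lk .$$

Put $\kappa=\sum_ja_j=\sum_s2^sr_s$. For $k\le L/2$,

$$2^sr_s=\prod_{i<s}\frac{2k-2i}{L-i}\le\min\{(2k/L)^s,\ e^{-s(s-1)/(2L)}\}\le1. \tag{6}$$

Hence $\kappa\le\min\{L/(L-2k),\,2+\sqrt{\pi L/2}\}$. At $k=L/2$ we have $\kappa=2^L/\binom L{L/2}\sim\sqrt{\pi L/2}$.

**Theorem 1.** Let $1\le k\le L/2$ and $0<\delta\le1$. If states $\rho,\sigma$ on $\mathcal H_L$ satisfy $\frac12\|q_\rho-q_\sigma\|_1\le\delta$, then

$$\tfrac12\|\rho^{(k)}-\sigma^{(k)}\|_1\le\delta\,\min\{\kappa,\ 5+2\log_2(1/\delta)\}. \tag{7}$$

Conversely, for all such $L,k,\delta$, some pair of states satisfies the hypothesis and has

$$\tfrac12\|\rho^{(k)}-\sigma^{(k)}\|_1\ge c\,\delta\min\{\kappa,\ln(e/\delta)\}.$$

*Proof of the upper bound.* Apply Lemma 2 to $X=\rho-\sigma$. The first bound in (4) gives $\kappa\delta$. Alternatively, use it only for $s<J=\lceil2\log_2(1/\delta)\rceil$, and use the second bound for $s\ge J$. By (6), this gives

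$$J\delta+\sum_{s\ge J}2^{-s/2}\le(J+2+\sqrt2)\delta\le(5+2\log_2(1/\delta))\delta .$$

*Proof of the lower bound.* The idea is to make $q_\rho-q_\sigma$ a narrow spike, which resolves the alternating signs of $\Delta$.

The ratios $a_{j+1}/a_j$ are below one and decrease, and $1\le a_0\le2$. Let $j_0$ be the first index with $a_{j_0}<a_0/2$, where $a_{k+1}=0$. Then $a_{j+j_0}\le a_j/2$, so $\kappa\le4j_0$. For any integer $J\le\kappa/4$ it follows that $\sum_{j<J}a_j\ge J/2$.

Assume $8\le J\le\kappa/4$. Put $Y=\sum_{j<J}(-1)^j|j\rangle\langle j|$ and $f(n)=\mathrm{Tr}\,Y\Delta(n)$. Then $f(e)\ge J/2$. Also $|\int f|\le1$, because $\mathrm{Tr}\,\Delta=1$. The map $\mathcal L$ is self-adjoint and commutes with rotations, so (2) gives

$$|\Lambda f(n)|=|\mathrm{Tr}\,(\mathcal LY)\Delta(n)|\le a_0\|\mathcal LY\|_1\le4LJ^2 .$$

With $N=\lceil4\sqrt{c_1LJ}\,\rceil$, Lemma 1(a) yields $(F_N*f)(e)\ge J/4$.

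Since $J=O(\sqrt L)$, we have $N\le L/2$ once $L$ exceeds an absolute constant $L_0$. Center $F_N$ at $e$ and define

$$X=\mathrm{Op}_LB_L^{-1}(F_N-1).$$

This operator is Hermitian and traceless, with $q_X=F_N-1$ and $\|q_X\|_1\le2$. Lemma 1(b) gives $\|X\|_1\le2e^{c_2J}$. By Lemma 2,

$$\|X^{(k)}\|_1\ge\mathrm{Tr}\,YX^{(k)}=(F_N*f)(e)-\int f\ge J/4-1\ge J/8 .$$

Now choose $J=\lfloor\min\{\kappa/4,\ c_2^{-1}\ln(1/\delta)\}\rfloor$. The positive and negative parts of $\delta X$ have equal trace, at most one. Adding the same positive operator to both produces states with $\rho-\sigma=\delta X$. They satisfy the hypothesis, and their marginals are at distance at least $\delta J/16$.

If this $J$ is below $8$, or if $L\le L_0$, then $\min\{\kappa,\ln(e/\delta)\}$ is bounded by an absolute constant. It then suffices to take $\rho-\sigma=\delta(|0\rangle\langle0|-|L\rangle\langle L|)$, whose marginals are at distance $\delta$. ∎

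### 4.2 The Threshold at Half of the Qubits

Let $|a\rangle,|b\rangle$ be coherent states with real single-qubit overlap $z\in[0,1)$. Consider the cat states $\psi_\pm=(|a\rangle\pm i|b\rangle)/\sqrt2$. Their density matrices differ by $X=i(|b\rangle\langle a|-|a\rangle\langle b|)$. For one qubit, $|\langle n|a\rangle\langle n|b\rangle|\le(1+z)/2$, because $|a\rangle\langle a|+|b\rangle\langle b|$ has norm $1+z$. Hence

$$\tfrac12\|q_X\|_1\le(L+1)\Big(\frac{1+z}2\Big)^L,\qquad\tfrac12\|X^{(k)}\|_1=z^{L-k}\sqrt{1-z^{2k}}. \tag{8}$$

Let $k=\eta L$ with fixed $\eta>1/2$. For $z$ slightly below one, $z^{1-\eta}>(1+z)/2$. The distance between the marginals then exceeds the Husimi distance by a factor exponential in $L$, and no bound $C\delta\log(1/\delta)$ can hold. Taking $z=0$ and $k=L$ gives orthogonal states whose Husimi functions are within $(L+1)2^{-L}$.

So the stable range ends at one half, which is exactly what is needed to cover every cut of a pure state.

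### 4.3 Entanglement from the Sound

**Lemma 3.** There is a linear map $R$ with $\|Rv\|_1\le9\|v\|_1$ such that, if $P^2\ge9L$, every state on $\mathcal H_L$ satisfies

$$\|RGq_\rho-q_\rho\|_1\le Ce^{-cP^2/L}.$$

*Proof.* We transfer the problem to the torus, where classical trigonometric interpolation applies.

*The grid.* Let $\theta$ range over $[0,2\pi)$ and put $\hat f(\theta,\phi)=\frac\pi2f(\theta,\phi)\sin\theta$. The mean of $|\hat f|$ over the torus is $\|f\|_1$. Its mean over the grid $(\theta_a,\phi_b)$, $1\le a,b\le2P$, is $\|Gf\|_1$. If $f$ has degree $D$, then $\hat f$ has degree at most $D+1$ in each angle.

On an interval of length $\pi/P$, the value of $|u|$ at a node is at most its mean plus $\int|u'|$. Apply this and Bernstein's inequality in each angle to obtain

$$\|Gf\|_1\le\big(1+\pi(D+1)/P\big)^2\|f\|_1. \tag{9}$$

*The map $R$.* Let $d=\lfloor2P/3\rfloor$, and let $V$ be the de la Vallée Poussin kernel. Its Fourier coefficients equal one for $|j|\le d$ and vanish for $|j|\ge2d$, and the mean of $|V|$ is at most $3$. Extend $v$ to the torus grid by $v_{2P+1-a,\,b+P}=-v_{ab}$, with $b$ taken modulo $2P$. Set

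$$(Rv)(\theta,\phi)=\frac1{\pi\sin\theta}\sum_{a,b=1}^{2P}v_{ab}\,V(\theta-\theta_a)V(\phi-\phi_b).$$

Then $\|Rv\|_1\le9\|v\|_1$. Since $3d\le2P$, frequencies up to $d$ are not aliased. Thus $RGf=f$ whenever $f$ has degree at most $N=d-1$. Note that $P/3\le N<P$.

*Approximation.* Write $q=q_\rho$. Iterating (2) from $|0\rangle\langle0|$ and using (1) gives $\|\Lambda^rq\|_1\le(4Lr)^r$. For any $N'\ge1$, let

$$p_{N'}=q-(\mathrm{id}-F_{N'}*)^rq,\qquad r=\lfloor c_3N'^2/L\rfloor,\qquad c_3=\frac1{4ec_1}.$$

This polynomial has degree at most $\min(N',L)$. By Lemma 1(a),

$$\|q-p_{N'}\|_1\le(4c_1Lr/N'^2)^r\le e^{1-c_3N'^2/L}.$$

The series $q-p_N=\sum_{i\ge1}(p_{(i+1)N}-p_{iN})$ lies in a finite-dimensional space, so it converges uniformly. Applying (9) to each term, and using $N^2\ge L$, gives

$$\|G(q-p_N)\|_1\le C\sum_{i\ge1}i^2e^{-c_3i^2N^2/L}\le C'e^{-c_3N^2/L}.$$

Finally, $RGq-q=RG(q-p_N)-(q-p_N)$, which proves the claim. ∎

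**Theorem 2.** There is an absolute constant $C_0$ with the following property. Let $0<\varepsilon\le1/2$, and put

$$P=\Big\lceil C_0\sqrt{L\ln(1/\varepsilon)}\Big\rceil,\qquad J=\lceil2\log_2(1/\varepsilon)\rceil,\qquad\gamma=\varepsilon\,(14+20\log_2(1/\varepsilon)).$$

Let $\rho$ be any state on $\mathcal H_L$, and let the measured powers $v$ satisfy $\|v-I(\rho)\|_1\le\varepsilon$. Then

$$\|D_kv-\rho^{(k)}\|_1\le\gamma\qquad\text{for all }1\le k\le L/2 .$$

If $\rho$ is pure and $\gamma\le1/2$, the readout gives the Schmidt weights across every cut within $2\gamma$ in $\ell^1$. It gives each entropy $S_{vN}^{(k)}$ within $\gamma\ln k+h(\gamma)$.

*Proof.* Choose $C_0$ so that Lemma 3 applies with error at most $\varepsilon$. Then $\|Rv-q_\rho\|_1\le10\varepsilon$. By (6), each of the $J$ terms in (3) differs from $T_s\rho$ by at most $10\varepsilon$. By (4), the omitted terms total at most $(2+\sqrt2)\varepsilon$. The sum of these errors is at most $\gamma$.

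A state nearest to $D_kv$ is within $2\gamma$ of $\rho^{(k)}$ in trace norm. The continuity bounds of Section 2.2 finish the proof. ∎

Taking $\varepsilon$ proportional to the square of a target accuracy $\gamma$ shows that $O(L\log(1/\gamma))$ partials suffice. This is nearly linear in $L$, although $\rho^{(L/2)}$ has order $L^2$ entries.

### 4.4 The Number of Partials

**Theorem 3.** Let $L$ be even and $k=L/2$.

(a) Let $e^{-L}\le2\gamma<1$. Suppose a continuous map from states on $\mathcal H_L$ to $\mathbb R^M$ determines $\rho^{(k)}$ within trace distance $\gamma$. Then

$$M\ge\frac L{16}\ln\frac1{2\gamma}-1 .$$

(b) Fix any $M\le L$ directions, and put $\mu=M/(L+1)$. There are two pure states with equal Husimi values in these directions whose half-chain entropies differ by at least

$$(1-\mu)\ln(k+1)-\ln\frac4{1-\mu}.$$

*Proof.* (a) Let $N\ge0$ be the largest integer with $8N^2<k\ln(1/(2\gamma))$. Then $N\le k/2$, and it suffices to show $M\ge(N+1)^2-1$. Suppose not.

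Real spherical polynomials of degree at most $N$ and mean zero form a space of dimension $(N+1)^2-1$. On its sphere $\|f\|_1=2$, the state $\rho_f=\mathrm{Op}_L\max(f,0)$ depends continuously on $f$. By the Borsuk–Ulam theorem, some $\rho_f$ and $\rho_{-f}$ have the same image. However, (1) and Lemma 1(b) give

$$\tfrac12\|\rho_f^{(k)}-\rho_{-f}^{(k)}\|_1=\tfrac12\|\mathrm{Op}_kf\|_1\ge\tfrac12\|B_kf\|_1\ge e^{-8N^2/k}>2\gamma .$$

No single estimate is within $\gamma$ of both marginals, a contradiction.

(b) Let $\Pi$ project onto the vectors orthogonal to the $M$ coherent states. Its rank is $d\ge(1-\mu)(L+1)$. Every state in its range has Husimi value zero in the chosen directions. We find a weakly and a strongly entangled state in this range.

The mean of $\langle0,n|\Pi|0,n\rangle$ is $d/(L+1)$. So for some $n$, the normalized vector $\Pi|0,n\rangle$ has squared overlap at least $1-\mu$ with a product state. Its largest Schmidt weight is at least $1-\mu$, and its entropy is at most $\ln2+\mu\ln k$.

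A uniformly random unit vector in the range has mean half-chain purity $2\,\mathrm{Tr}[(\Pi^{(k)})^2]/(d(d+1))$, by the standard second-moment formula. Since $\Pi\le\mathbb 1$, we have $\Pi^{(k)}\le\frac{L+1}{k+1}\mathbb 1$. The mean purity is therefore at most $2/((1-\mu)(k+1))$. Entropy is at least minus the logarithm of purity, so some vector has entropy at least $\ln((1-\mu)(k+1)/2)$. Subtracting proves (b). ∎

Thus $\Theta(L\log(1/\gamma))$ is the optimal size for recovering half-chain marginals when $e^{-L}\le\gamma\le1/4$. For pure states, $\Theta(L)$ Husimi samples are necessary and sufficient to obtain the entropy within a small fixed fraction of its maximum $\ln(k+1)$.

### 4.5 One-Axis Twisting and the Kicked Rotor

Theorem 2 applies to each frame separately and involves no Hamiltonian. One grid therefore serves both models at all times and all kick strengths. Its error bound does not grow with time, even in the chaotic regime.

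One-axis twisting also shows what is lost. For even $L$,

$$e^{\mp i\pi S_z^2/2}=\frac{e^{\mp i\pi/4}}{\sqrt2}\big(\mathbb 1\pm i\,e^{i\pi S_z}\big).$$

From an equatorial coherent state, the times $t=\pi/2$ and $t=3\pi/2$ therefore produce the GHZ states $\psi_\pm$ of Section 4.2, with $z=0$. They are orthogonal, yet their sounds are exponentially close. Their Schmidt weights agree, as Theorem 1 requires.

## 5 Discussion and Future Directions

**Thermal states.** Gibbs states of collective Hamiltonians on $(\mathbb C^2)^{\otimes L}$ are permutation invariant but occupy all total-spin sectors. The bound (7) extends to all permutation-invariant states if one records a Husimi function for each sector.

To see this, write $X=\rho-\sigma$ as the permutation average of $\sum_mX_m\otimes(\text{singlet})^{\otimes(L-m)/2}$, where $X_m$ acts on $\mathcal H_m$. Then $\sum_m\|X_m\|_1=\|X\|_1$. A random set of $k$ qubits contains some number $k'$ of the $m$ symmetric ones, and

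$$\|X^{(k)}\|_1\le\sum_m\mathbb E\,\|X_m^{(k')}\|_1 .$$

For $s\le m$, we have $\mathbb E\binom{k'}s/\binom ms=r_s$, since both sides are the probability that $s$ given qubits are kept. Lemma 2 in each sector and Jensen's inequality now give

$$\|X^{(k)}\|_1\le\sum_s\min\Big\{2^sr_s\sum_m\|q_{X_m}\|_1,\ \sqrt{r_s}\,\|X\|_1\Big\}.$$

The proof of (7) then applies unchanged, with $\delta=\frac12\sum_m\|q_{X_m}\|_1$.

**Limits.** For mixed states, the marginals do not determine the entanglement. States without permutation symmetry are outside our results. The constants in Theorem 2 are not optimized, and its advantage in size is asymptotic. The examples that force the logarithms in Theorems 1 and 3(a) are mixed, and we do not know whether the logarithm in (7) is needed for pure states.

How much of the encoded information a listener can extract is a question for perceptual studies. The timbre mapping of [1] may remain a useful cue there, and it can now be driven from the sound itself, for any cut.

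## 6 Conclusion

The Husimi function of a symmetric many-qubit state determines all marginals on up to half of the qubits, with a sharp error bound that is independent of system size. This yields a sonification of optimal order of size that preserves the entanglement spectrum across every cut, despite sampling and noise, at every stage of the dynamics.
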